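\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\D}{\mathsf D}
\newcommand{\bS}{\mathbb S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rMod}{\mathrm{Mod}\textnormal{-}}
\newcommand{\lMod}{\textnormal{-}\mathrm{Mod}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\essim}{essim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
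\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title[Short proofs in Morita theory of stable model categories]
{Short proofs of two theorems in the Morita theory of stable model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems in Heider's paper on the Morita
theory of stable model categories. The first describes recollements of the
derived category of a ring spectrum in terms of one compact and one self-compact
module.

The second states that a topological triangulated category is well generated
exactly when it is a localization of the derived category of a spectral category,
with acyclics generated by a set. We deduce it from one lifting property of
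coproduct preserving functors, which is proved by d\'evissage. The argument needs
no Brown representability, no abelian functor categories and no localization
theory for well generated categories. It also gives the refinement of the theorem
to a Quillen equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Morita theory recovers a category from the endomorphisms of a generator. A
cocomplete abelian category with a compact projective generator is a module
category. By the theorem of Gabriel and Popescu \cite{PG}, a Grothendieck category
with an arbitrary generator is still a localization of a module category. Keller
\cite{Keller} proved a derived form of the first statement for DG categories, and
Schwede and Shipley \cite{SS03} did the same for spectral categories, that is,
small categories enriched in symmetric spectra.

Heider \cite{Heider} continued their work in two directions, with one main theorem
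for each. We reprove both under the original hypotheses, together with his lift of
the second to model categories. The statements are not new, and the main
simplification concerns the second theorem.

\medskip
\textbf{Recollements.}
J{\o}rgensen \cite{Jorgensen} determined when the derived category of a DG algebra
is glued from the derived categories of two other DG algebras. Heider extended the
criterion to monoids in suitable monoidal stable model categories, including
symmetric ring spectra \cite[Theorem~2.16]{Heider}. His proof constructs a dual
bimodule in order to obtain the functor $j_*$. Nicol\'as and Saor\'in \cite{NS}
treat the DG case by means of torsion pairs, and Part~1 follows their approach. Two
Morita adjunctions supply four of the six functors, and the other two are cones of
counits. The result is Theorem~\ref{recthm}.

\medskip
\textbf{Well generated categories.}
Neeman's well generated categories \cite{Neeman} are triangulated counterparts of
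Grothendieck categories. The corresponding Gabriel--Popescu theorem is due to Porta
\cite{Porta} for algebraic categories and to Heider \cite[Theorem~4.7]{Heider} for
topological ones. Both proofs first construct a candidate localization of a derived
category. They then control its $\alpha$-compact objects by Neeman's localization
theorem \cite[Chapter~4]{Neeman}, and finally compare it with the given category.
For the comparison Heider uses Krause's theorem \cite[Theorem~C]{Krause01} on an
abelian category of product preserving functors. Krause later developed the
localization theory through locally presentable abelian categories
\cite{Krause10}. There is also an $\infty$-categorical route. Efimov
\cite[Section~1]{Efimov} compares Neeman's $\alpha$-compact objects with those of a
stable $\infty$-category (see also \cite{DM}), after which one can appeal to the
theory of presentable stable $\infty$-categories \cite[Section~1.4.4]{Lurie}.

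We construct no candidate and work directly with the adjunction
\[
J\colon\D(\cE^{\op})\rightleftarrows\Ho\cK\colon F
\]
of Schwede and Shipley. Here $\cK$ is a spectral model category and $\cE$ is the
endomorphism category of a suitable set of generators $G$. The central observation
is Proposition~\ref{lifting}:
\begin{quote}
every map $G\to JX$ factors through $Jy$ for some map $y\colon Y\to X$ with $Y$
built from fewer than $\alpha$ free modules.
\end{quote}
Applied to $X=FA$, it shows in a few lines that the counit at $A$ is invertible.
Applied to the fiber of a map into an acyclic object, it yields a set of generators
for $\ker J$. This is the hard implication of Theorem~\ref{char}. The proposition
is modeled on Neeman's factorization theorem for maps into a localizing subcategory
\cite[Section~4.3]{Neeman}. What we believe to be new is its use for the functor
$J$ in place of the localization theory. Its proof needs only the axioms of a
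triangulated category.

The converse implication is Neeman's, and we include a proof. The lift to a Quillen
equivalence \cite[Theorem~5.11]{Heider} is Theorem~\ref{lift}. We use Smith's
existence theorem for Bousfield localizations, so that neither cellularity nor a
cofibrant replacement of $\cE$ is needed. The results we quote are standard facts
about model categories and compact generators, and none of them involves well
generation.

\medskip
\textbf{Terminology and conventions.}
Model categories are as in \cite{Hovey}. In a triangulated category, $[X,Y]$ is the
set of morphisms and $\Sigma$ is the suspension. Subcategories are full and closed
under isomorphisms. Functors between triangulated categories are exact; recall that
adjoints of exact functors are exact. The \emph{fiber} of a map is the desuspension
of its cone. We use the octahedral axiom in the following form: the cones of $f$,
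$gf$ and $g$ form a triangle, and so do their fibers.

For a class $\cS$ of objects, $\gen\cS$ is the localizing subcategory it generates,
and $\cS^\perp$ consists of the $X$ with $[\Sigma^nS,X]=0$ for all $S\in\cS$ and
$n\in\mathbb Z$. A set $\cP$ of compact objects satisfies $\cP^\perp=0$ if and only
if $\gen\cP$ is the whole category \cite[Lemma~2.2.1]{SS03}; it is then a set of
\emph{compact generators}. A category $\cT$ is a \emph{localization} of $\cD$ if
there is a functor $L\colon\cD\to\cT$ with a fully faithful right adjoint. The
objects of $\ker L$ are the \emph{acyclics}.

\part{Recollements for derived categories of monoids}

Section~1 builds a recollement from two adjunctions. In Section~2 we obtain these
adjunctions from Morita theory and prove the recollement theorem.

\section{Recollements}

\subsection{The definition}
The notion goes back to \cite{BBD}.

\begin{defn}
A \emph{recollement} is a diagram of triangulated categories
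\[
\xymatrix@C=4pc{
\cT'\ar[r]^{i_*} &
\cT\ar@/_1.6pc/[l]_{i^*}\ar@/^1.6pc/[l]^{i^!}\ar[r]^{j^*} &
\cT''\ar@/_1.6pc/[l]_{j_!}\ar@/^1.6pc/[l]^{j_*}}
\]
with adjunctions $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, in which
$i_*$, $j_!$, $j_*$ are fully faithful, $j^*i_*=0$, and the counits and units at
each $X\in\cT$ fit into triangles
\[
j_!j^*X\to X\to i_*i^*X\to\Sigma j_!j^*X,\qquad
i_*i^!X\to X\to j_*j^*X\to\Sigma i_*i^!X .
\]
\end{defn}

\subsection{Gluing two colocalizations}
The next lemma is a form of the well known correspondence between recollements and
triples of orthogonal subcategories; see \cite[1.4.4]{BBD} and
\cite[Section~2.1]{NS}.

\begin{lemma}\label{glue}
Let $i_*\colon\cT'\to\cT$ and $j_!\colon\cT''\to\cT$ be fully faithful functors
with right adjoints $i^!$ and $j^*$. If $\essim i_*=\ker j^*$, then these four
functors are part of a recollement.
\end{lemma}

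\begin{proof}
Complete the counits to triangles $j_!j^*X\to X\to X_a$ and $i_*i^!X\to X\to X_b$.
The left adjoints are fully faithful, so $X_a\in\ker j^*=\essim i_*$ and
$X_b\in\ker i^!$. There are no nonzero maps from $\essim j_!$ to $\essim i_*$.
Hence $X\to X_a$ is the universal map from $X$ to $\essim i_*$. This gives $i^*$
and the first triangle.

For $Z\in\cT''$ put $j_*Z=(j_!Z)_b$. Then $i^!j_*Z=0$, and
$j^*j_*Z\cong j^*j_!Z\cong Z$ since $j^*i_*=0$. As $X_a\in\essim i_*$, we get
bijections, natural in $X$,
\[
[X,j_*Z]\cong[j_!j^*X,j_*Z]\cong[j^*X,j^*j_*Z]\cong[j^*X,Z].
\]
So $j_*$ is right adjoint to $j^*$ with invertible counit, and is therefore fully
faithful. The fiber $K$ of the unit $X\to j_*j^*X$ lies in $\ker j^*=\essim i_*$,
and $i^!K\to i^!X$ is invertible because $i^!j_*=0$. Thus $K\to X$ is isomorphic to
the counit $i_*i^!X\to X$, which gives the second triangle.
\end{proof}

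\section{Recollements over a monoidal stable model category}

\subsection{The setting}
Fix a stable closed symmetric monoidal model category $(\cC,\wedge,\bS)$ that is
\emph{reasonable} in Heider's sense. This means that $\cC$ is cofibrantly
generated, all its objects are small, the monoid axiom of \cite{SS00} holds, $\bS$
is cofibrant and a compact generator of $\Ho\cC$, and $-\wedge_RX$ preserves weak
equivalences for every cofibrant left module $X$ over a monoid $R$. Symmetric
spectra and chain complexes are examples.

Let $\D(R)$ be the homotopy category of left $R$-modules. It is triangulated and
has $R$ as a compact generator (Lemma~\ref{cpgen}). An object $B$ is
\emph{self-compact} if $[B,-]$ preserves coproducts of objects of $\gen B$.

\subsection{The Morita adjunction}
The following is the usual Morita argument; compare \cite{DG,Jorgensen,SS03}.

\begin{lemma}\label{morita}
For every self-compact $B\in\D(R)$ there are a monoid $S$ and a fully faithful
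functor $u\colon\D(S)\to\D(R)$ with a right adjoint $v$, such that $uS\cong B$,
$\essim u=\gen B$ and $\ker v=B^\perp$.
\end{lemma}

\begin{proof}
Take $B$ cofibrant and fibrant, and put $E=\Hom_R(B,B)$ and $S=E^{\op}$. The
functor $\Hom_R(B,-)\colon R\lMod\to\rMod E$ preserves fibrations and trivial
fibrations and has the left adjoint $-\wedge_EB$. Let $(u,v)$ be the derived
adjunction. Then $uS\cong B$ and the unit at $S$ is invertible. It follows that
$\essim u\subset\gen B$ and $\ker v=B^\perp$.

The unit at $X$ is invertible if and only if the maps
$[\Sigma^nS,X]\to[\Sigma^nB,uX]$ are bijective for all $n$. Since $S$ is compact
and $B$ is self-compact, these $X$ form a localizing subcategory. It contains $S$,
so $u$ is fully faithful. Consequently $\essim u$ is localizing and equals
$\gen B$.
\end{proof}

\subsection{The recollement theorem}

\begin{thm}\label{recthm}
For a monoid $R$ in $\cC$ and left $R$-modules $B$ and $C$, the following
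conditions are equivalent.
\begin{enumerate}
\item[(i)] There are monoids $S$ and $T$ in $\cC$ and a recollement
$(\D(S),\D(R),\D(T))$ with $i_*S\cong B$ and $j_!T\cong C$.
\item[(ii)] In $\D(R)$, the object $B$ is self-compact, $C$ is compact,
$B\in C^\perp$, and $B^\perp\cap C^\perp=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). The fully faithful functor $i_*$ preserves coproducts and
identifies $\D(S)$ with $\gen B$, so $B$ is self-compact. The functor
$[C,-]\cong[T,j^*-]$ preserves coproducts, so $C$ is compact. By adjunction,
$B^\perp=\ker i^!$ and $C^\perp=\ker j^*$. Now $j^*i_*=0$ gives $B\in C^\perp$, and
the second triangle gives $B^\perp\cap C^\perp=0$.

(ii) $\Rightarrow$ (i). Apply Lemma~\ref{morita} to $B$ and to $C$, and call the
resulting adjunctions $(i_*,i^!)$ and $(j_!,j^*)$. By Lemma~\ref{glue} it suffices
to show $\gen B=C^\perp$. Since $C$ is compact, $C^\perp$ is localizing, so it
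contains $\gen B$. For $X\in C^\perp$, the cone of $i_*i^!X\to X$ therefore lies in
$C^\perp$. It also lies in $\ker i^!=B^\perp$, so it vanishes and $X\in\gen B$.
\end{proof}

\part{Well generated categories as localizations}

Section~3 is about abstract triangulated categories. It contains the lifting
property and the easier implication of the characterization theorem. Section~4
derives the other implication from the lifting property, and Section~5 passes to
model categories. Throughout this part, triangulated categories have coproducts and
$\alpha$ is an infinite regular cardinal.

\section{Well generated categories}

\subsection{Terminology}
A triangulated subcategory is \emph{$\alpha$-localizing} if it is closed under
coproducts of fewer than $\alpha$ objects. Let $\gen\cS_\alpha$ be the smallest one
containing $\cS$. By regularity it is reached in $\alpha$ steps of adding shifts,
cones and such coproducts, so it is essentially small if $\cS$ is a set.

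\begin{defn}[Neeman]
A triangulated category is \emph{well generated} if, for some $\alpha$, it has a
set of objects $\cG$ that contains $0$, is closed under $\Sigma^{\pm1}$ up to
isomorphism, and satisfies $\cG^\perp=0$ and the following for all $G\in\cG$.
\begin{enumerate}
\item[(W1)] Every map from $G$ to a coproduct factors through a subcoproduct of
fewer than $\alpha$ terms.
\item[(W2)] Every map $G\to\coprod_{i\in I}X_i$ with $|I|<\alpha$ factors through
$\coprod f_i$ for some maps $f_i\colon G_i\to X_i$ with $G_i\in\cG$.
\item[(W3)] If such a composite $G\to\coprod G_i\to\coprod X_i$ is zero, then the
$f_i$ factor as $G_i\to G_i'\to X_i$ with $G_i'\in\cG$, in such a way that
$G\to\coprod G_i'$ is zero.
\end{enumerate}
\end{defn}

We combine (W1) and (W2) into one condition.

\begin{defn}\label{good}
A class of objects $\cS$ is \emph{$\alpha$-good} if every map
$S\to\coprod_{i\in I}X_i$ with $S\in\cS$ factors through the map
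$\coprod_{i\in I'}S_i\to\coprod_{i\in I}X_i$ induced by some maps $S_i\to X_i$,
where $I'\subset I$, $|I'|<\alpha$ and $S_i\in\cS$.
\end{defn}

For example, any class of compact objects is $\alpha$-good for every $\alpha$.

Let $\cS$ be $\alpha$-localizing. An \emph{$\cS$-quotient} of $X$ is a map
$X\to X'$ whose fiber lies in $\cS$; we use the same name for the object $X'$. By
the octahedral axiom, $\cS$-quotients are closed under composition. A
\emph{diagonal} $\cS$-quotient of $\coprod X_i$ is a coproduct of $\cS$-quotients
$X_i\to X_i'$, all but fewer than $\alpha$ of which are identities. It is an
$\cS$-quotient, and diagonal $\cS$-quotients are closed under composition as well.
Passing between the maps $S_i\to X_i$ and their cones, we see that a map into
$\coprod X_i$ factors as in Definition~\ref{good} if and only if some diagonal
$\cS$-quotient annihilates it.

The next two lemmas are known; see \cite[Chapters~3 and~4]{Neeman},
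\cite{Krause01} and \cite[Section~2.1]{Porta}.

\begin{lemma}\label{closure}
If $\cS_0$ is $\alpha$-good, then so is $\cS=\gen{\cS_0}_\alpha$.
\end{lemma}

\begin{proof}
Consider the objects $G$ such that every map from $G$ to a coproduct factors as in
Definition~\ref{good}, with all $S_i\in\cS$. They include $\cS_0$ and are closed
under $\Sigma^{\pm1}$. They are closed under coproducts of fewer than $\alpha$
objects, since we can add up the factorizations and $\alpha$ is regular.

Let $G'\to G\to G''$ be a triangle whose outer terms have the property, and let
$g\colon G\to\coprod X_i$ be given. Choose a diagonal $\cS$-quotient $s$ that
annihilates the restriction of $g$ to $G'$. Then $sg$ factors through $G''$, so it
is annihilated by a diagonal $\cS$-quotient $t$. Thus $ts$ annihilates $g$.
\end{proof}

\begin{lemma}\label{wg}
A triangulated category is well generated if and only if, for some $\alpha$, it has
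an $\alpha$-good set of objects $\cG_0$ with $\cG_0^\perp=0$.
\end{lemma}

\begin{proof}
Conditions (W1) and (W2) make a set $\alpha$-good. Conversely, given $\cG_0$, let
$\cG$ be a skeleton of $\gen{\cG_0}_\alpha$. It satisfies (W1) and (W2) by
Lemma~\ref{closure}. In the situation of (W3), let $K_i$ be the fiber of $f_i$. The
map $G\to\coprod G_i$ lifts to $\coprod K_i$, and by (W2) the lift factors through
a coproduct of maps $H_i\to K_i$ with $H_i\in\cG$. Take for $G_i'$ the cone of
$H_i\to G_i$.
\end{proof}

\subsection{Lifting maps along a coproduct preserving functor}

\begin{prop}\label{lifting}
Let $J\colon\cD\to\cT$ preserve coproducts. Let $\cS\subset\cD$ and
$\cG\subset\cT$ be $\alpha$-good $\alpha$-localizing subcategories with
$\gen\cS=\cD$. Then every map $G\to JX$ with $G\in\cG$ factors through $Jy$ for
some $y\colon Y\to X$ with $Y\in\cS$.
\end{prop}

\begin{proof}
Call $X$ \emph{tame} if the conclusion holds for $X$. Equivalently, each map
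$G\to JX$ with $G\in\cG$ is annihilated by $Js$ for some $\cS$-quotient $s$ of $X$.
Let $\cU$ be the class of objects \emph{all of whose $\cS$-quotients are tame}. Its
members are tame, it contains $\cS$, and it is closed under $\Sigma^{\pm1}$. It
suffices to show that $\cU$ is closed under extensions and coproducts, for then
$\cU=\cD$. In both steps, $X'$ is the cone of a map $y\colon Y\to X$ with
$Y\in\cS$, and $g\colon G\to JX'$ is a map with $G\in\cG$.

\emph{Extensions.} Let $X_1\to X\to X_2$ be a triangle with $X_1,X_2\in\cU$. There
is a triangle $X_1\to X'\to X_2'$, where $X_2'$ is the cone of $Y\to X\to X_2$.
Since $X_2'$ is tame, there is an $\cS$-quotient $s\colon X_2'\to X_2''$ such that
\[
G\xrightarrow{\ g\ }JX'\longrightarrow JX_2'\xrightarrow{\ Js\ }JX_2''
\]
is zero. So $g$ lifts to $JZ$, where $Z$ is the fiber of $X'\to X_2''$. The
octahedral axiom gives a map $X_1\to Z$ whose cone is the fiber of $s$. Thus $Z$ is
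an $\cS$-quotient of $X_1$, and hence tame. The required factorization of the lift
gives one of $g$.

\emph{Coproducts.} Let $X=\coprod X_i$ with all $X_i\in\cU$. Since $\cS$ is
$\alpha$-good, $y$ is annihilated by a diagonal $\cS$-quotient
$X\to\coprod X_i'$. This map factors through some $t\colon X'\to\coprod X_i'$, and
$t$ is an $\cS$-quotient by the octahedral axiom. Since $\cG$ is $\alpha$-good, the
map
\[
Jt\circ g\colon G\longrightarrow J\bigl(\textstyle\coprod X_i'\bigr)=\coprod JX_i'
\]
factors through a coproduct of fewer than $\alpha$ maps $g_i\colon G_i\to JX_i'$
with $G_i\in\cG$. Each $X_i'$ is tame, so $Js_i\circ g_i=0$ for some $\cS$-quotient
$s_i$ of $X_i'$. Let $s_i$ be the identity for the remaining indices. Then
$s=(\coprod s_i)\,t$ is an $\cS$-quotient of $X'$ with $Js\circ g=0$.
\end{proof}

\subsection{Localizations of compactly generated categories}
The following result and the idea of its proof are due to Neeman
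\cite[Sections~4.3 and~4.4]{Neeman}.

\begin{prop}\label{converse}
Let $\cD$ have a set $\cP$ of compact generators, and let $L\colon\cD\to\cT$ have a
fully faithful right adjoint $R$. If $\ker L=\gen{\cN_0}$ for a set $\cN_0$, then
$\cT$ is well generated.
\end{prop}

\begin{proof}
The category $\cT$ has coproducts, namely $\coprod A_i=L(\coprod RA_i)$. The union
of the $\gen\cP_\alpha$ over all $\alpha$ is localizing, so it equals $\cD$. Choose
$\alpha$ such that $\cS=\gen\cP_\alpha$ contains $\cN_0$. By Lemma~\ref{closure},
$\cS$ is $\alpha$-good.

Consider the objects $Z$ such that every map $y\colon Y\to Z$ with $Y\in\cS$
factors through an object of $\cS\cap\ker L$. Equivalently, $ys=0$ for some
$s\colon Y'\to Y$ in $\cS$ with $Ls$ invertible. These objects include $\cN_0$ and
are closed under $\Sigma^{\pm1}$. They are closed under coproducts because $\cS$ is
$\alpha$-good. They are also closed under extensions $Z'\to Z\to Z''$: precompose
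$y$ once to annihilate its image in $Z''$, lift the result to $Z'$, and precompose
again to annihilate the lift. So they include all of $\ker L$.

Now let $a\colon LY\to\coprod A_i$ with $Y\in\cS$. Put $X=\coprod RA_i$, so that
$a$ is adjoint to a map $Y\to RLX$. The cone of the unit $X\to RLX$ lies in
$\ker L$. Hence there is an $s\colon Y'\to Y$ as above such that $Y'\to Y\to RLX$
lifts to a map $x\colon Y'\to X$. This means $a=Lx\circ(Ls)^{-1}$. Factoring $x$ as
in Definition~\ref{good} and applying $L$, we see that $L\cS$ is $\alpha$-good. It
is essentially small, and $(L\cS)^\perp=0$ because $\cS^\perp=0$ and $R$ is
faithful. Now apply Lemma~\ref{wg}.
\end{proof}

\section{Characterization of the topological well generated categories}

\subsection{The adjunction of Schwede and Shipley}\label{SS}
A \emph{spectral model category} is a model category $\cK$ that is enriched,
tensored and cotensored over symmetric spectra and satisfies the pushout product
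axiom. We use two results of \cite{SS03}.

First, the right modules over a spectral category $\cE$ form a cofibrantly
generated spectral model category $\rMod\cE$ with objectwise weak equivalences and
fibrations. The free modules $\cE(-,G)$ are cofibrant, and they are compact
generators of the \emph{derived category} $\D(\cE^{\op})=\Ho(\rMod\cE)$
\cite[Theorem~A.1.1]{SS03}.

Second, if $\cE$ is the full spectral subcategory of $\cK$ on a set $\cG$ of
cofibrant and fibrant objects, then there is a Quillen pair
\begin{equation}\label{pair}
-\wedge_\cE\cG\colon\rMod\cE\rightleftarrows\cK\colon\Hom(\cG,-),
\end{equation}
where $\Hom(\cG,A)$ is the module $G\mapsto\Hom_\cK(G,A)$
\cite[Theorem~3.9.3(i)]{SS03}.

Let $J\dashv F$ be the derived adjunction, with unit $\eta$ and counit
$\varepsilon$. An object $G\in\cG$ is fibrant, so $FG$ is the free module
$\cE(-,G)$. This module is cofibrant, and the counit $\cE(-,G)\wedge_\cE\cG\to G$
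is an isomorphism by the enriched Yoneda lemma. Therefore:
\begin{enumerate}
\item[(A1)] the objects $FG$, for $G\in\cG$, are compact generators of
$\D(\cE^{\op})$;
\item[(A2)] $\varepsilon_G\colon JFG\to G$ is invertible for all $G\in\cG$.
\end{enumerate}

\subsection{The theorem and the plan of its proof}
A triangulated category is \emph{topological} if it is triangulated equivalent to
the homotopy category of a spectral model category.

\begin{thm}\label{char}
For a topological triangulated category $\cT$, the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] $\cT$ is well generated.
\item[(ii)] Up to triangulated equivalence, $\cT$ is a localization of the derived
category of a spectral category, and the acyclics of this localization are
generated by a set.
\end{enumerate}
\end{thm}

Proposition~\ref{converse} shows that (ii) implies (i). For the other implication
we fix the following data.

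\begin{notation}\label{notation}
Let $\cK$ be a spectral model category such that $\cT=\Ho\cK$ is well generated. By
Lemmas~\ref{wg} and~\ref{closure} there are an $\alpha$ and an essentially small
$\alpha$-good $\alpha$-localizing subcategory $\cG\subset\cT$ with $\cG^\perp=0$.
Choose one cofibrant and fibrant object in each isomorphism class of $\cG$, and let
$\cE$, $J$ and $F$ be as in Section~\ref{SS}. Let $\cP$ be the set of free modules,
and put
\[
\cD=\D(\cE^{\op}),\qquad \cS=\gen\cP_\alpha .
\]
\end{notation}

The set $\cP$ is closed under $\Sigma^{\pm1}$ up to isomorphism, because $\cG$ is.
By (A1) and Lemma~\ref{closure}, $\cS$ is $\alpha$-good and $\gen\cS=\cD$, so
Proposition~\ref{lifting} applies to $J$. By (A2) we have $J\cP\subset\cG$, and
hence $J\cS\subset\cG$. For $Y\in\cS$, (A2) and the triangle identity now give
\begin{equation}\label{triangle}
J\eta_Y=\varepsilon_{JY}^{-1}.
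\end{equation}
We use Proposition~\ref{lifting} twice, first to show that $F$ is fully faithful
and then to find generators of $\ker J$.

\subsection{Proof of the theorem}

\begin{prop}\label{ff}
The functor $F$ is fully faithful.
\end{prop}

\begin{proof}
Fix $A\in\cT$. For $G\in\cG$ define
\[
\lambda\colon[G,A]\longrightarrow[G,JFA],\qquad
\lambda(a)=JFa\circ\varepsilon_G^{-1}.
\]
This map is natural in $G\in\cG$, and $\varepsilon_A\circ\lambda(a)=a$. We claim
that it is surjective. By Proposition~\ref{lifting}, any map $G\to JFA$ has the
form $Jy\circ h$ with $Y\in\cS$, $y\colon Y\to FA$ and $h\colon G\to JY$. Write
$y=Fa\circ\eta_Y$ with $a\colon JY\to A$. Then $Jy=\lambda(a)$ by
\eqref{triangle}, so $Jy\circ h=\lambda(ah)$, as claimed.

Thus $[G,\varepsilon_A]$ is bijective for all $G\in\cG$. Since $\cG^\perp=0$, the
counit $\varepsilon_A$ is invertible.
\end{proof}

\begin{prop}\label{kernel}
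Let $N_Y$ be the fiber of $\eta_Y\colon Y\to FJY$. As $Y$ runs through a skeleton
of $\cS$, the objects $N_Y$ generate $\ker J$ as a localizing subcategory.
\end{prop}

\begin{proof}
Let $\cN$ be the localizing subcategory they generate. By \eqref{triangle} we have
$\cN\subset\ker J$. Let $X\in\ker J$.

We first show that every map $x\colon P\to X$ with $P\in\cP$ factors through some
$N_Y$. Let $w\colon W\to P$ be the fiber of $x$. Then $Jw$ is invertible, so
$JW\in\cG$. Proposition~\ref{lifting}, applied to the identity of $JW$, gives a map
$z\colon Z\to W$ with $Z\in\cS$ such that $Jz$ is a split epimorphism. Let
$u\colon P\to Y$ be the cone of $wz$, so that $Y\in\cS$. Since $xwz=0$, the map $x$
factors through $u$. Since $J(wz)$ is an epimorphism, $Ju=0$. Hence
$\eta_Yu=FJu\circ\eta_P=0$, and $u$ factors through $N_Y$.

The rest is the usual telescope argument \cite{BN}. Put $X_0=X$. Given
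$X_n\in\ker J$, choose such a factorization $P\to N_Y\to X_n$ for every map from an
object of $\cP$ to $X_n$. Let $X_{n+1}\in\ker J$ be the cone of the resulting map
$\coprod N_Y\to X_n$. Then $[P,X_n]\to[P,X_{n+1}]$ is zero for all $P\in\cP$. In
the commutative square
\[
\xymatrix@C=3.5pc{
\coprod_n X\ar[r]^{1-\mathrm{shift}}\ar[d] & \coprod_n X\ar[d]\\
\coprod_n X_n\ar[r]^{1-\mathrm{shift}} & \coprod_n X_n}
\]
the vertical maps have cones in $\cN$. The lower map induces the identity on
$[P,-]$ for each of the compact generators $P$, so it is invertible. By the
octahedral axiom, the cone of the upper map lies in $\cN$. This cone is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}, \textnormal{(i) $\Rightarrow$ (ii)}]
We may assume $\cT=\Ho\cK$ as in Notation~\ref{notation}. By Proposition~\ref{ff},
the functor $J$ exhibits $\cT$ as a localization of $\D(\cE^{\op})$. By
Proposition~\ref{kernel}, the acyclics are generated by a set.
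\end{proof}

\begin{rem}
The model structure entered only through (A1) and (A2). The proof therefore applies
to any adjunction of triangulated categories with these two properties, where $\cG$
is as in Notation~\ref{notation}. In particular it applies to the derived
tensor--Hom adjunction in the DG setting.
\end{rem}

\section{The statement for model categories}

\subsection{Bousfield localizations}
Let $\cW$ be a set of maps in a left proper combinatorial model category $\cM$. An
object $X$ is \emph{$\cW$-local} if it is fibrant and the homotopy function complex
$\map(-,X)$ takes the maps in $\cW$ to weak equivalences. By Smith's theorem
\cite[Theorem~4.7]{Barwick}, the left Bousfield localization $L_\cW\cM$ exists, and
its fibrant objects are the $\cW$-local ones. The right derived functor of the
identity identifies $\Ho L_\cW\cM$ with the subcategory of $\Ho\cM$ spanned by
these objects. A left Quillen functor on $\cM$ whose derived functor inverts $\cW$
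remains left Quillen on $L_\cW\cM$ \cite[Theorem~3.3.19]{Hirschhorn}. By
Lemma~\ref{proper}, all of this applies to $\cM=\rMod\cE$.

\subsection{The Quillen equivalence}

\begin{thm}\label{lift}
Let $\cK$ be a spectral model category with well generated homotopy category, and
let $\cE$ be as in Notation~\ref{notation}. There is a set of maps $\cW$ in
$\rMod\cE$ such that
\[
\Hom(\cG,-)\colon\cK\longrightarrow L_\cW\rMod\cE
\]
is a right Quillen equivalence.
\end{thm}

\begin{proof}
Let $\cW$ consist of the maps $*\to N$, where $N$ runs through cofibrant models of
the objects $\Sigma^nN_Y$, with $n\in\mathbb Z$ and $N_Y$ as in
Proposition~\ref{kernel}. The functor $J$ inverts $\cW$, so \eqref{pair} remains a
Quillen pair after localization. We have $\pi_k\map(N,X)=[\Sigma^kN,X]$. By
Proposition~\ref{kernel}, a fibrant module is therefore $\cW$-local exactly when it
lies in $(\ker J)^\perp$. So the derived right adjoint is identified with
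\[
F\colon\Ho\cK\longrightarrow(\ker J)^\perp ,
\]
which is fully faithful by Proposition~\ref{ff}. In particular $J\eta$ is
invertible. For $X\in(\ker J)^\perp$ the cone of $\eta_X$ thus lies in
$\ker J\cap(\ker J)^\perp=0$, so the functor is also essentially surjective.
\end{proof}

\appendix
\section{Module categories}

\subsection{Modules over a monoid}
Let $\cC$ be reasonable and let $R$ be a monoid in $\cC$. By
\cite[Theorem~4.1]{SS00}, $R\lMod$ is a model category whose weak equivalences and
fibrations are detected in $\cC$. Its generating (trivial) cofibrations are the
maps $R\wedge f$, where $f$ is a generating (trivial) cofibration of $\cC$. The
pushout product axiom in $\cC$ then makes $R\lMod$ a $\cC$-model category. The
suspension on $\D(R)$ is the derived smash product with $\Sigma\bS$, which is
invertible in $\Ho\cC$. So $R\lMod$ is stable.

\begin{lemma}\label{cpgen}
The free module $R$ is a compact generator of $\D(R)$.
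\end{lemma}

\begin{proof}
A cofibrant replacement $R'\to R$ of monoids has $R'$ cofibrant in $\cC$
\cite[Theorem~4.1(3)]{SS00}, and extension of scalars is an equivalence
$\D(R')\to\D(R)$ \cite[Theorem~4.3]{SS00}. So we may assume that $R$ is cofibrant
in $\cC$. Then cofibrant modules are cofibrant in $\cC$, and the forgetful functor
$U\colon\D(R)\to\Ho\cC$ preserves coproducts. It also detects zero objects. The
claim follows from $[\Sigma^nR,X]\cong[\Sigma^n\bS,UX]$.
\end{proof}

\subsection{Modules over a spectral category}

\begin{lemma}\label{proper}
For every spectral category $\cE$, the model category $\rMod\cE$ is combinatorial
and left proper.
\end{lemma}

\begin{proof}
Modules are the algebras over a colimit preserving monad on a product of copies of
the category of symmetric spectra. So $\rMod\cE$ is locally presentable, and it is
cofibrantly generated by \cite[Theorem~A.1.1]{SS03}.

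The generating cofibrations are obtained by smashing the inclusions of pointed
simplicial sets $\partial\Delta[r]_+\to\Delta[r]_+$ with the modules
$\mathrm F_nS^0\wedge\cE(-,G)$, where $\mathrm F_nS^0$ is the free symmetric
spectrum on $S^0$ in level $n$. They are objectwise monomorphisms. Since colimits
are computed objectwise and levelwise, all cofibrations are objectwise
monomorphisms. Finally, the pushout of a stable equivalence of symmetric spectra
along a monomorphism is a stable equivalence \cite[Section~5.5]{HSS}.
\end{proof}

\begin{thebibliography}{BBD82}

\bibitem[Bar10]{Barwick}
C.~Barwick, \emph{On left and right model categories and left and right Bousfield
localizations}, Homology Homotopy Appl. \textbf{12} (2010), no.~2, 245--320.

\bibitem[BBD82]{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem[BN93]{BN}
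M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories},
Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[DM24]{DM}
I.~Dell'Ambrogio and R.~Martos, \emph{Stratification in equivariant Kasparov
theory}, arXiv:2412.21109.

\bibitem[DG02]{DG}
W.~G. Dwyer and J.~P.~C. Greenlees, \emph{Complete modules and torsion modules},
Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem[Efi24]{Efimov}
A.~I. Efimov, \emph{K-theory and localizing invariants of large categories},
arXiv:2405.12169.

\bibitem[Hei07]{Heider}
A.~Heider, \emph{Two results from Morita theory of stable model categories},
arXiv:0707.0707.

\bibitem[Hir03]{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys
Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc.,
1999.

\bibitem[HSS00]{HSS}
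M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc.
\textbf{13} (2000), 149--208.

\bibitem[J{\o}r06]{Jorgensen}
P.~J{\o}rgensen, \emph{Recollement for differential graded algebras}, J. Algebra
\textbf{299} (2006), 589--601.

\bibitem[Kel94]{Keller}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{27} (1994), 63--102.

\bibitem[Kra01]{Krause01}
H.~Krause, \emph{On Neeman's well generated triangulated categories}, Doc. Math.
\textbf{6} (2001), 121--126.

\bibitem[Kra10]{Krause10}
H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated
categories, London Math. Soc. Lecture Note Ser. 375, Cambridge Univ. Press, 2010,
161--235.

\bibitem[Lur17]{Lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Nee01]{Neeman}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ.
Press, 2001.

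\bibitem[NS09]{NS}
P.~Nicol\'as and M.~Saor\'in, \emph{Parametrizing recollement data for triangulated
categories}, J. Algebra \textbf{322} (2009), 1220--1250; arXiv:0801.0500.

\bibitem[PG64]{PG}
N.~Popescu and P.~Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes
avec g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris
\textbf{258} (1964), 4188--4190.

\bibitem[Por10]{Porta}
M.~Porta, \emph{The Popescu--Gabriel theorem for triangulated categories}, Adv.
Math. \textbf{225} (2010), 1669--1715; arXiv:0706.4458.

\bibitem[SS00]{SS00}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. (3) \textbf{80} (2000), 491--511.

\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of
modules}, Topology \textbf{42} (2003), 103--153.

\end{thebibliography}

\end{document}
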